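# SEMIPARAMETRIC $Z$-ESTIMATION FOR ERGODIC DIFFUSIONS WITHOUT ENTROPY

Claude

*Autonomous unpublished manuscript*

We give an elementary proof of Nishiyama's (2009) theorem on the asymptotic normality and efficiency of a $Z$-estimator for the drift of a discretely observed ergodic diffusion, whose diffusion coefficient depends on an infinite-dimensional nuisance parameter. The original proof uses a functional central limit theorem for martingales, which rests on chaining. We replace it by an integration by parts and the Cauchy–Schwarz inequality. No hypothesis is added, and the metric entropy condition turns out to be unnecessary. A short proof of the underlying abstract theorem on $Z$-estimators is included.

**1. Introduction.** We start from the model. Let $X$ be an ergodic diffusion on an open interval $I\subseteq\mathbb R$, solving

$$
X_t=X_0+\int_0^t S(X_s;\theta)\,ds+\int_0^t\sigma(X_s;h)\,dW_s, \tag{1}
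$$

where $W$ is a standard Brownian motion. The parameter of interest is $\theta\in\Theta\subset\mathbb R^d$, and the nuisance parameter $h$ lies in a metric space $(H,d_H)$. We write $\tau=(\theta,h)$, with true value $\tau_0=(\theta_0,h_0)$.

The process is observed at times $0=t_0<\cdots<t_n=T$, which depend on $n$. Put $\Delta=\max_i(t_i-t_{i-1})$ and $\psi_\tau(x)=\dot S(x;\theta)/\sigma^2(x;h)$, where $\dot S$ plays the role of the $\theta$-gradient of $S$. Given a consistent estimator $\widehat h_n$, one obtains $\widehat\theta_n$ as an approximate zero of $\Psi_n(\cdot,\widehat h_n)$, where

$$
\Psi_n(\tau)=\frac1T\sum_{i=1}^n\psi_\tau(X_{t_{i-1}})\bigl[X_{t_i}-X_{t_{i-1}}-S(X_{t_{i-1}};\theta)(t_i-t_{i-1})\bigr]. \tag{2}
$$

For finite-dimensional $H$, efficient drift estimation was studied by Yoshida (1992) and Kessler (1997), among others. The infinite-dimensional case is the main result of Nishiyama (2009), hereafter [N]. Its Theorem 4.3 shows that, when $T\to\infty$ and $T\Delta\to0$, the estimator $\widehat\theta_n$ has the same limit law as the maximum likelihood estimator based on continuous observation with $h_0$ known.

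The difficulty is that $\widehat\tau_n=(\widehat\theta_n,\widehat h_n)$ depends on the whole sample, so substituting it into (2) destroys the martingale structure. In [N] this is overcome by proving weak convergence of a random field indexed by $\Theta\times H$. That step uses the entropy methods of Nishiyama (2000), and we know of no earlier proof that avoids it.

Our approach uses the regularity of $\psi_\tau(x)$ in the state variable $x$, which [N] assumes in order to control discretization errors. A Lipschitz function on the line is a superposition of translates of one exponential kernel. In this representation the estimator enters only through the coefficients, while the martingales attached to the translates do not involve it. The Cauchy–Schwarz inequality separates the two, and the Itô isometry bounds the martingale factor. The same representation gives the uniform law of large numbers that we need. The only central limit theorem used is a scalar one.

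The ingredients have a history. That smoothness in the state variable yields Donsker classes is classical for independent data; see Marcus (1985) for Sobolev balls and Giné and Zinn (1986) for Lipschitz functions on the line. Lemma 3.1 below is a martingale form of the familiar second-moment bound for Sobolev, or reproducing kernel, balls. Bozkurt et al. (2026) give a recent use of the reproducing property for fitted nuisances. The closest computation for diffusions is that of Tsukuda and Nishiyama (2018), who treat martingale-marked empirical processes in $L^2$ for goodness-of-fit testing. Van der Vaart and van Zanten (2005) obtained Donsker theorems without entropy conditions for continuously observed scalar diffusions, using local time and majorizing measures. Nishiyama (2026) proposes another alternative to chaining, which retains a condition on covering numbers. None of these results is used below.

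Section 2 proves the abstract Theorem 2.1 of [N], in a form whose hypothesis concerns only a random vector. Section 3 contains the two consequences of the kernel representation. Section 4 proves Theorem 4.3 of [N] without its entropy condition. We do not revisit the construction of $\widehat h_n$, or the time series application in [N], where no smoothness in the state variable is assumed.

Estimators need not be measurable. The symbols $o_{P^*}$, $O_{P^*}$ and $\xrightarrow{d}$ refer to outer probability, as in van der Vaart and Wellner (1996). We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_2$ for the norm of $L^2(\mathbb R,dx)$, and $\mu(f)=\int f\,d\mu$. The space $\Theta\times H$ carries the distance $\rho=\|\cdot\|\vee d_H$.

**2. General theory for $Z$-estimation.** In this section $\Theta$ is any subset of $\mathbb R^d$ and $(H,d_H)$ is any semimetric space. Let $\Psi_n,\widetilde\Psi_n:\Theta\times H\to\mathbb R^d$ be random maps, on probability spaces that may depend on $n$. For constants $r_n\to\infty$, put $Z_n=r_n(\Psi_n-\widetilde\Psi_n)$.

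THEOREM 2.1. *Suppose that $\rho(\widehat\tau_n,\tau_0)=o_{P^*}(1)$, that $\Psi_n(\widehat\tau_n)$ and $\widetilde\Psi_n(\tau_0)$ are $o_{P^*}(r_n^{-1})$, and that for an invertible matrix $V$*

$$
\widetilde\Psi_n(\widehat\tau_n)-\widetilde\Psi_n(\tau_0)-V(\widehat\theta_n-\theta_0)=o_{P^*}(r_n^{-1}+\|\widehat\theta_n-\theta_0\|). \tag{3}
$$

(i) *If $Z_n(\widehat\tau_n)\xrightarrow{d}\zeta$ in $\mathbb R^d$, then $r_n(\widehat\theta_n-\theta_0)\xrightarrow{d}-V^{-1}\zeta$.*

(ii) *The premise of* (i) *holds with $\zeta=Z(\tau_0)$ if $Z_n\xrightarrow{d}Z$ in $\ell^\infty(U)$ for a neighborhood $U$ of $\tau_0$, and almost all paths of $Z$ are $\rho$-continuous.*

The two parts together give Theorem 2.1 of [N]. The argument is the standard one for $Z$-estimators [cf. van der Vaart and Wellner (1996), Section 3.3]. We separate the parts because only (i) is needed later.

PROOF. (i) Put $a_n=r_n(\widehat\theta_n-\theta_0)$. The hypotheses give

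$$
a_n=-V^{-1}Z_n(\widehat\tau_n)+o_{P^*}(1+\|a_n\|).
$$

Outside events of vanishing outer probability, the last term has norm at most $(1+\|a_n\|)/2$. Hence $a_n=O_{P^*}(1)$, the last term is $o_{P^*}(1)$, and Slutsky's lemma applies.

(ii) The map $m_\delta(z)=\sup\{\|z(\tau)-z(\tau_0)\|:\tau\in U,\ \rho(\tau,\tau_0)<\delta\}$ is continuous on $\ell^\infty(U)$. By the consistency of $\widehat\tau_n$ and the portmanteau theorem,

$$
\limsup_n P^*(\|Z_n(\widehat\tau_n)-Z_n(\tau_0)\|\ge\varepsilon)\le P(m_\delta(Z)\ge\varepsilon).
$$

The right side tends to zero as $\delta\downarrow0$, and $Z_n(\tau_0)\xrightarrow{d}Z(\tau_0)$. □

**3. Maximal inequality and uniform law of large numbers.** For $\lambda>0$ let $k_\lambda(z)=e^{-\lambda z}1_{\{z>0\}}$. Every bounded Lipschitz function $u$ on $\mathbb R$ satisfies

$$
u(x)=\int_{\mathbb R}\bigl(\lambda u(y)+u'(y)\bigr)k_\lambda(x-y)\,dy. \tag{4}
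$$

To see this, integrate the derivative of $y\mapsto u(y)e^{\lambda(y-x)}$ over $(-\infty,x)$.

LEMMA 3.1. *Let $\xi_1,\dots,\xi_n$ be square-integrable martingale differences for a filtration $(\mathcal G_i)$, and let $x_i$ be real and $\mathcal G_{i-1}$-measurable. For each $\lambda>0$ there is a random variable $Y_\lambda\ge0$ with $EY_\lambda=\sum_iE\xi_i^2$ such that*

$$
\Bigl|\sum_{i=1}^nu(x_i)\xi_i\Bigr|^2\le\bigl(\lambda\|u\|_2^2+\lambda^{-1}\|u'\|_2^2\bigr)Y_\lambda \tag{5}
$$

*simultaneously for all bounded Lipschitz $u$ with $u,u'\in L^2$.*

PROOF. Put $M(y)=\sum_ik_\lambda(x_i-y)\xi_i$ and $Y_\lambda=2\lambda\|M\|_2^2$. For fixed $y$ the summands of $M(y)$ are orthogonal, and $\int k_\lambda^2=1/(2\lambda)$. Thus $EY_\lambda=\sum_iE\xi_i^2$. By (4), the sum in (5) equals $\int(\lambda u+u')M\,dy$. By the Cauchy–Schwarz inequality, its square is at most $2(\lambda^2\|u\|_2^2+\|u'\|_2^2)\|M\|_2^2$. □

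The inequality holds path by path, so $u$ may depend on the data in any way.

Let $\mathcal B_C$ denote the class of $C$-Lipschitz functions on $\mathbb R$ that are bounded by $C$. As in [N], we call $X$ *ergodic* with invariant law $\mu$ if $T^{-1}\int_0^Tg(X_t)\,dt\to\mu(g)$ in probability for each $\mu$-integrable $g$. The next lemma is of a type going back to Ranga Rao (1962). We derive it from (4) by Scheffé's (1947) argument.

LEMMA 3.2. *Let $X$ be a continuous, real-valued, ergodic process, and let $b\ge0$ be continuous and $\mu$-integrable. Then, as $T\to\infty$,*

$$
\sup_{v\in\mathcal B_C}\Bigl|\frac1T\int_0^T(bv)(X_t)\,dt-\mu(bv)\Bigr|=o_{P^*}(1).
$$

PROOF. Put

$$
p_T(y)=\frac1T\int_0^Tb(X_t)k_1(X_t-y)\,dt,\qquad p(y)=\int b(x)k_1(x-y)\,\mu(dx).
$$

By (4) with $\lambda=1$ and Fubini's theorem, the supremum is at most $2C$ times

$$
\int|p_T-p|\,dy=2\int(p-p_T)^+dy+\Bigl(\frac1T\int_0^Tb(X_t)\,dt-\mu(b)\Bigr).
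$$

The bracket tends to zero in probability. Also $p_T(y)\to p(y)$ in probability for each $y$, and $(p-p_T)^+\le p\in L^1$. Hence $E\int(p-p_T)^+dy\to0$ by dominated convergence. □

**4. Ergodic diffusion processes.**

4.1. *Regularity conditions.* We return to (1), under the true parameter, and write $\sigma_0=\sigma(\cdot;h_0)$. The following are the conditions of [N], with their original labels. They involve functions $\dot S(\cdot;\theta):I\to\mathbb R^d$, a measurable function $\Lambda$ on $I$, and constants $K,c>0$.

A1. $\Theta$ is compact, and
$$S(x;\theta)-S(x;\theta_0)=\dot S(x;\theta_0)^\top(\theta-\theta_0)+\Lambda(x)\epsilon(x;\theta),$$
with $\sup_{x\in I}|\epsilon(x;\theta)|=o(\|\theta-\theta_0\|)$ as $\theta\to\theta_0$.

A2. For all $\theta$ and $h$, the functions $S(\cdot;\theta)$, $\dot S(\cdot;\theta)$ and $\sigma^2(\cdot;h)$ are $K$-Lipschitz on $I$.

A3. For all $x\in I$ and all parameter values, $|S(x;\theta)|\vee\|\dot S(x;\theta)\|\le\Lambda(x)$, $\sigma^2(x;h)\ge c$, and
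$$\|\dot S(x;\theta)-\dot S(x;\theta')\|\le\Lambda(x)\|\theta-\theta'\|,\qquad|\sigma^2(x;h)-\sigma^2(x;h')|\le\Lambda(x)d_H(h,h').$$

A4. $\sup_tE\bigl(\Lambda(X_t)^8+|X_t|^4\bigr)<\infty$.

A5. $X$ is ergodic, with invariant law $\mu$ satisfying $\int\Lambda(x)^2(1+|x|)\,\mu(dx)<\infty$.

A6. The matrix $J=\mu\bigl(\dot S(\cdot;\theta_0)\dot S(\cdot;\theta_0)^\top/\sigma_0^2\bigr)$ is invertible.

Condition A7 of [N] is $\int_0^1\sqrt{\log N(H,d_H,\varepsilon)}\,d\varepsilon<\infty$, where $N$ is the covering number. We do not assume it, nor that $H$ is totally bounded. For the last condition and for later use, put

$$
F_\tau=\psi_\tau\,[S(\cdot;\theta_0)-S(\cdot;\theta)],\qquad G_\tau=\psi_\tau\,\dot S(\cdot;\theta_0)^\top .
$$

A8. $\inf_{\|\theta-\theta_0\|>\varepsilon}\|\mu(F_{\theta,h_0})\|>0$ for each $\varepsilon>0$.

4.2. *Results.* Let $\bar X_t=X_{t_{i-1}}$ for $t\in[t_{i-1},t_i)$. Inserting (1) into (2) gives $\Psi_n=\widetilde\Psi_n+T^{-1/2}Z_n$, where

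$$
\widetilde\Psi_n(\tau)=\frac1T\int_0^T\psi_\tau(\bar X_t)\,[S(X_t;\theta_0)-S(\bar X_t;\theta)]\,dt,
$$

$$
Z_n(\tau)=\frac1{\sqrt T}\sum_{i=1}^n\psi_\tau(X_{t_{i-1}})\int_{t_{i-1}}^{t_i}\sigma_0(X_t)\,dW_t .
$$

From now on we assume A1–A6, $T\to\infty$ and $T\Delta\to0$. Each of the two terms is handled by one lemma.

LEMMA 4.1. *We have $\sup_\tau\|Z_n(\tau)\|=O_{P^*}(1)$. If $\rho(\widehat\tau_n,\tau_0)=o_{P^*}(1)$, then $Z_n(\widehat\tau_n)\xrightarrow{d}\mathcal N(0,J)$.*

LEMMA 4.2. *We have $\widetilde\Psi_n(\tau_0)=o_P(T^{-1/2})$. If $\rho(\widehat\tau_n,\tau_0)=o_{P^*}(1)$, then* (3) *holds with $r_n=\sqrt T$ and $V=-J$.*

They lead to the main theorem, which is Theorem 4.3 of [N] with A7 deleted.

THEOREM 4.3. *Assume* A1–A6, *$T\to\infty$ and $T\Delta\to0$. Let $(\widehat\theta_n,\widehat h_n)$ be any random sequence satisfying*

$$
\|\widehat\theta_n-\theta_0\|=o_{P^*}(1),\qquad d_H(\widehat h_n,h_0)=o_{P^*}(1),\qquad\Psi_n(\widehat\theta_n,\widehat h_n)=o_{P^*}(T^{-1/2}).
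$$

*Then*

$$
\sqrt T(\widehat\theta_n-\theta_0)\xrightarrow{d}\mathcal N(0,J^{-1}).
$$

*Under* A8, *the first of the three requirements follows from the other two.*

This limit is the optimal one for continuous observation with $h_0$ known [see Kutoyants (2004)]. Attaining it is the meaning of asymptotic efficiency in [N].

REMARK. The last inequality in A3 is used only to obtain the pointwise convergence (b) below. We may therefore take $H$ to be the set of all $K$-Lipschitz functions $h\ge c$, with $\sigma^2(x;h)=h(x)$ and a metric for pointwise convergence on a countable dense subset of $I$. Any estimator of $\sigma_0^2$ that takes values in this set and is consistent at each point can then serve as $\widehat h_n$.

4.3. *Proofs.* We first collect some elementary bounds. Constants $C$ may change from line to line but do not depend on $n$, $\tau$, $x$ or $\lambda$. Statements about vector or matrix functions are read entrywise.

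Extend $S$, $\dot S$ and $\sigma^2$ to $x\in\mathbb R$, by continuity at any finite endpoint of $I$ and as constants beyond it. This preserves A2 and the bound $\sigma^2\ge c$. Define

$$
L(x)=1+\sup_\theta|S(x;\theta)|+\sup_\theta\|\dot S(x;\theta)\|.
$$

Then $L$ is $2K$-Lipschitz, and $L\le1+2\Lambda$ on $I$. In particular, $\sup_tEL(X_t)^8<\infty$ and $\mu(L^2)<\infty$. We shall use two facts.

(a) *For a fixed $C$ and all $\tau$, the functions $\psi_\tau/L$, $F_\tau/L^2$ and $G_\tau/L^2$ belong to $\mathcal B_C$.* Indeed, $S/L$ and $\dot S/L$ are bounded by $1$ and are $3K$-Lipschitz, by the quotient rule. The function $1/\sigma^2$ is bounded by $1/c$ and is $K/c^2$-Lipschitz. The functions in question are sums of products of these.

(b) *As $\tau\to\tau_0$, we have $\dot S(x;\theta)\to\dot S(x;\theta_0)$ and $\sigma^2(x;h)\to\sigma_0^2(x)$ for every $x\in\mathbb R$.* This holds on $I$ by A3. It passes to the endpoints by A2, and hence to $\mathbb R$.

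All discretization errors are controlled by one variable,

$$
R_n=\frac1T\int_0^T\bigl(L(\bar X_t)^2+L(X_t)\bigr)|X_t-\bar X_t|\,dt .
$$

By A2, $\sigma_0^2(x)\le C(1+|x|)$. Thus (1), A4 and the Itô isometry give $E|X_t-\bar X_t|^2\le C(\Delta^2+\Delta)$. By the Cauchy–Schwarz inequality, $ER_n\le C\Delta^{1/2}$ once $\Delta\le1$. Therefore

$$
R_n=o_P(T^{-1/2}). \tag{6}
$$

Write $\mu_n(f)=T^{-1}\int_0^Tf(\bar X_t)\,dt$. Since $\|\psi_\tau\|\le L/c$ and $S(\cdot;\theta_0)$ is Lipschitz,

$$
\sup_\tau\|\widetilde\Psi_n(\tau)-\mu_n(F_\tau)\|\le CR_n. \tag{7}
$$

If $f=L^2v$ with $v$ in the class $\mathcal B_C$ of (a), then $|f(x)-f(y)|\le C(L(x)^2+L(y))|x-y|$. So $\mu_n(f)$ differs from $T^{-1}\int_0^Tf(X_t)\,dt$ by at most $CR_n$. Lemma 3.2 with $b=L^2$ now gives

$$
\sup_\tau\bigl(\|\mu_n(F_\tau)-\mu(F_\tau)\|+\|\mu_n(G_\tau)-\mu(G_\tau)\|\bigr)=o_{P^*}(1). \tag{8}
$$

PROOF OF LEMMA 4.1. Put $w(x)=(1+|x|)L(x)$ and

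$$
u_\tau=\frac{\psi_\tau}{w},\qquad\xi_i=\frac{w(X_{t_{i-1}})}{\sqrt T}\int_{t_{i-1}}^{t_i}\sigma_0(X_t)\,dW_t,
$$

so that $Z_n(\tau)=\sum_iu_\tau(X_{t_{i-1}})\xi_i$. By the Itô isometry, Hölder's inequality with exponents $4,2,4$, and A4,

$$
\sum_iE\xi_i^2\le\frac CT\int_0^TE\bigl[L(\bar X_t)^2\,(1+|\bar X_t|)^2\,(1+|X_t|)\bigr]dt\le C .
$$

By (a), both $u_\tau$ and $u_\tau'$ are bounded by $C/(1+|x|)$, which is square-integrable. Hence $\|u_\tau\|_2+\|u_\tau'\|_2\le C$, and Lemma 3.1 with $\lambda=1$ proves the first assertion.

By (b) and dominated convergence, $\|u_\tau-u_{\tau_0}\|_2\to0$ as $\tau\to\tau_0$. So for fixed $\lambda$, the event $\{\|u_{\widehat\tau_n}-u_{\tau_0}\|_2>1/\lambda\}$ has outer probability tending to zero. Off this event, (5) applied to $u_{\widehat\tau_n}-u_{\tau_0}$ gives

$$
\|Z_n(\widehat\tau_n)-Z_n(\tau_0)\|^2\le CY_\lambda/\lambda,\qquad\text{where }EY_\lambda\le C .
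$$

By Markov's inequality,

$$
\limsup_nP^*\bigl(\|Z_n(\widehat\tau_n)-Z_n(\tau_0)\|>\varepsilon\bigr)\le\frac C{\lambda\varepsilon^2}.
$$

Letting $\lambda\to\infty$ shows that $Z_n(\widehat\tau_n)-Z_n(\tau_0)=o_{P^*}(1)$.

It remains to treat $Z_n(\tau_0)$. For $a\in\mathbb R^d$, the variable $a^\top Z_n(\tau_0)$ is the terminal value of the continuous martingale

$$
N_t=T^{-1/2}\int_0^ta^\top\psi_{\tau_0}(\bar X_s)\,\sigma_0(X_s)\,dW_s,\qquad 0\le t\le T.
$$

Since $G_{\tau_0}=\psi_{\tau_0}\psi_{\tau_0}^\top\sigma_0^2$ and $\sigma_0^2$ is Lipschitz,

$$
|\langle N\rangle_T-a^\top\mu_n(G_{\tau_0})a|\le C\|a\|^2R_n .
$$

By (6) and (8), $\langle N\rangle_T\to q:=a^\top Ja$ in probability.

We finish with the usual proof of the scalar martingale central limit theorem. Let $\eta=T\wedge\inf\{t:\langle N\rangle_t\ge q+1\}$. The local martingale $\exp(\mathrm iN+\langle N\rangle/2)$ is bounded up to time $\eta$, so $E\exp(\mathrm iN_\eta+\langle N\rangle_\eta/2)=1$. Now $\langle N\rangle_\eta\to q$ boundedly in probability, and $P(\eta<T)\to0$. Hence $Ee^{\mathrm iN_T}\to e^{-q/2}$. As $a$ is arbitrary, $Z_n(\tau_0)\xrightarrow{d}\mathcal N(0,J)$. □

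PROOF OF LEMMA 4.2. Since $F_{\tau_0}=0$, the first assertion follows from (6) and (7). By A1, on $I$ we have

$$
F_\tau=-G_\tau(\theta-\theta_0)-\psi_\tau\Lambda\,\epsilon(\cdot;\theta).
$$

Here $\|\psi_\tau\Lambda\|\le L\Lambda/c$, and $E\mu_n(L\Lambda)\le C$ by A4. Using (6) and (7) again, we obtain

$$
\widetilde\Psi_n(\widehat\tau_n)=-\mu_n(G_{\widehat\tau_n})(\widehat\theta_n-\theta_0)+o_{P^*}\bigl(T^{-1/2}+\|\widehat\theta_n-\theta_0\|\bigr).
$$

By (a), (b) and dominated convergence, $\mu(G_\tau)\to J$ as $\tau\to\tau_0$. Together with (8), this gives $\mu_n(G_{\widehat\tau_n})=J+o_{P^*}(1)$, and (3) follows. □

PROOF OF THEOREM 4.3. Lemmas 4.1 and 4.2 verify the hypotheses of Theorem 2.1(i), with $V=-J$ and $\zeta\sim\mathcal N(0,J)$. The limit $J^{-1}\zeta$ has law $\mathcal N(0,J^{-1})$.

Now assume A8 in place of the consistency of $\widehat\theta_n$. By (6)–(8) and the first assertion of Lemma 4.1, $\sup_\tau\|\Psi_n(\tau)-\mu(F_\tau)\|=o_{P^*}(1)$. Thus $\mu(F_{\widehat\tau_n})=o_{P^*}(1)$. By (b) and dominated convergence,

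$$
\sup_\theta\|\mu(F_{\theta,h})-\mu(F_{\theta,h_0})\|\le2\mu\bigl(L^2\,|\sigma^{-2}(\cdot;h)-\sigma_0^{-2}|\bigr)\to0\qquad\text{as }h\to h_0 .
$$

It follows that $\mu(F_{\widehat\theta_n,h_0})=o_{P^*}(1)$, and A8 yields $\|\widehat\theta_n-\theta_0\|=o_{P^*}(1)$. □
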